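\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Logarithmic Sobolev inequality for non-convex spin systems with an extensive number of conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
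We condition $N$ independent real spins on an arbitrary system of linear equations. The single-site potentials are bounded perturbations of uniformly convex functions and have bounded second derivative. We prove that if the orthogonal projection onto the conserved quantities has a small diagonal, then the conditioned measure satisfies a logarithmic Sobolev inequality. The constant depends neither on $N$, nor on the right-hand sides, nor on the number of equations, which may be proportional to $N$. This covers matrices with prescribed row and column sums, divergence-free fields in high dimension, and the posterior of underdetermined regression at every noise level. For mixtures of standard Gaussians with means in $[-R,R]$ and incoherent equations, the critical size of the diagonal lies between $1/(2R^2)$ and $1/R^2$, and it equals $1/R^2$ for mixtures of two components. For the quartic double well, no bound on the diagonal is sufficient. The proofs rest on two covariance estimates, which show that the coarse-grained Hamiltonian is uniformly convex in proportional dimension.

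\bigskip
{\footnotesize
\noindent\emph{MSC:} Primary 60E15; secondary 60K35; 82B20; 62F15\newline
\emph{Keywords:} Logarithmic Sobolev inequality; Canonical ensemble; Coarse-graining; Posterior sampling}
\end{abstract}

\tableofcontents

\section{Introduction and Background}

A canonical ensemble is a product measure conditioned on the values of some conserved quantities. When only the mean spin is conserved, it satisfies a logarithmic Sobolev inequality uniformly in the size of the system, even for non-convex potentials. We ask whether this remains true when the conserved quantities are numerous and overlap in an arbitrary way. The question arises both for conservative spin systems and for posterior distributions in high-dimensional regression.

\subsection{Logarithmic Sobolev inequalities and conservation laws}

\begin{defn}
Let $\mu$ be a probability measure on an affine subspace of $\R^N$, and let $\nabla$ be the gradient along that subspace. We say that $\mu$ satisfies LSI($\rho$) if, for every smooth positive function $f$,
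$$\Ent_\mu(f)\le \frac1{2\rho}\int \frac{|\nabla f|^2}{f}\,d\mu .$$
\end{defn}

This inequality gives Gaussian concentration, a spectral gap $\rho$, and decay of the entropy at rate $2\rho$ along the Langevin dynamics [BGL]. For a product of non-convex single-site measures it follows from tensorization. Conditioning destroys the product structure, and a direct perturbation argument then loses a factor exponential in $N$.

With one conservation law, the uniform LSI was proved for perturbations of quadratic potentials in [LPY], [Ch] and [GOVW], and for super-quadratic potentials in [MO]; see also [BM]. The two-scale method of [GOVW] was extended in [DMOW] to laws attached to the blocks of a one-dimensional lattice, with a bounded number of laws per block. That method convexifies the coarse-grained Hamiltonian by a local limit theorem in fixed dimension, and it does not apply to general overlapping laws. To our knowledge, the uniform LSI has remained open already for an $n\times n$ matrix with non-convex entries and fixed row and column sums. Such matrices are studied in [LM] by comparison with a product measure.

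We answer the question for general linear laws. The relevant parameter is the largest diagonal entry $\eps$ of the orthogonal projection onto the conserved quantities, known in statistics as the maximal leverage. For $k$ evenly spread laws, $\eps$ is close to $k/N$. Theorem \ref{t:lsi} gives the uniform LSI as soon as $\eps$ is below a constant that depends only on the potentials. Proposition \ref{p:sharp} shows that such a restriction is necessary.

\subsection{Posterior distributions}

Take a product prior on $x\in\R^N$ and observe $Ax$, for a $k\times N$ matrix $A$, with Gaussian noise of variance $\sigma^2$. The posterior is a spin system with quadratic interaction $A^tA/\sigma^2$. At $\sigma=0$ it is a canonical ensemble with $k$ conservation laws.

For priors that are not log-concave, a dimension-free LSI is known when the noise is large or when $k/N$ is large [FGSW], [FKLLS]; see [MW] for a related sampling algorithm. In [FKLLS] this inequality is the hypothesis under which the replica-symmetric formula is derived for misspecified priors. The available criterion is that of [BB], which requires the spectrum of the interaction to have small width. For $k<N$ the width is $\|A\|^2/\sigma^2$, so the underdetermined regime with small noise is not covered.

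For Ising spins, the condition on the width has recently been relaxed. One large eigenvalue of antiferromagnetic sign is allowed in [MS]. A criterion based on a two-spin expansion is given in [W], and [GSZ] prove a spectral gap under a condition on one end of the spectrum only. These are the results closest to our Proposition \ref{p:covB}, which treats arbitrary bounded real spins. We obtain the LSI for the posterior when $k/N$ is below a constant, for every log-concave likelihood and all data (Corollary \ref{c:post}).

Section 2 contains the statements. The covariance estimates are proved in Section 3, the LSI in Section 4, and the counterexamples in Section 5. The convexity of the coarse-grained Hamiltonian is derived in Appendix A, and the classical results we use are listed in Appendix B.

\bigskip
{\Large\textbf{Notations}}

\begin{itemize}
\item $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Euclidean inner product and norm, and $(e_i)$ is the standard basis.
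\item Symmetric matrices are ordered as quadratic forms. A scalar stands for the corresponding multiple of the identity.
\item $\mu(f)=\int f\,d\mu$ and $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$.
\item $\cov_\mu(f,g)$ is the covariance of two functions, and $\Cov(\mu)$ is the covariance matrix of $\mu$.
\item $\mu\propto\nu$ means that $\mu$ is the probability measure proportional to $\nu$.
\item $\osc W=\sup W-\inf W$.
\item $C$ and the constants in $O(\cdot)$ are absolute, and may change from one occurrence to the next.
\end{itemize}

\section{Framework and Main Results}

\subsection{Microscopic and macroscopic variables}

The Hamiltonian on $\R^N$ is
$$H(x)=\sum_{i=1}^N\psi_i(x_i).$$
The conservation laws are described by a subspace $Y\subset\R^N$ of dimension $k$, and $P$ is the orthogonal projection onto $Y$. If the conserved vector is $Ax$, then $Y$ is the row space of $A$. We write $x=u+y$, where $y=Px$ is the macroscopic variable and $u\in Y^\perp$ is the fluctuation.

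Let $\varphi$ be a non-zero log-concave measure on $Y$. By this we mean that $\varphi=e^{-U}dy$ on some affine subspace of $Y$, possibly a single point, with $U$ convex and with values in $\R\cup\{+\infty\}$. We study the probability measure
\begin{equation}\label{e:mu}
\mu_\varphi(dx)\propto e^{-H(u+y)}\,du\,\varphi(dy).
\end{equation}
When $\varphi$ is the Dirac mass at $y$, this is the canonical ensemble on $\{Px=y\}$, which we denote by $\mu_y$. When $\varphi$ has a density on $Y$, it is a posterior with log-concave likelihood.

The subspace $Y$ enters only through
$$\eps=\max_iP_{ii},\qquad \omega=\max_i\sum_{j\ne i}|P_{ij}|^3 .$$
Since $\sum_jP_{ij}^2=P_{ii}$, we have
\begin{equation}\label{e:omega}
\omega\le\eps\max_{i\neq j}|P_{ij}|\le\eps^2 .
\end{equation}
We call a sequence of subspaces \emph{incoherent} if $\omega\to0$.

We work under one of the two following assumptions. Each of them defines a number $\kappa>0$.

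\medskip
\noindent\textbf{(A)} Each $\psi_i$ is of class $C^2$ and can be written $\psi_i=V_i+W_i$, where $V_i(s)-\lambda s^2/2$ is convex for some $\lambda>0$, $\osc W_i\le b$ and $|\psi_i''|\le K$. Moreover
$$\kappa:=\lambda e^{-b}-4K\eps>0 .$$

\noindent\textbf{(B)} Each $e^{-\psi_i}$ is the density of $\pi_i*\mathcal N(0,1)$, where $\pi_i$ is a probability measure supported in an interval of length $2R>0$. With the absolute constant $C_0$ of Proposition \ref{p:covB},
$$\delta:=1-2R^2\eps-C_0R^6\omega>0,\qquad \kappa:=\frac{\delta}{\delta+R^2}.$$
If each $\pi_i$ is supported on at most two points, the term $2R^2\eps$ may be replaced by $R^2\eps$.

\medskip
Under (A) we have $\lambda\le K$, because $W_i$ is bounded. A potential with bounded second derivative, uniformly convex outside a compact set, has the form required in (A). The potentials in (B) have this form as well, but their barriers can have height of order $R^2$, in which case (A) requires $\eps$ to be exponentially small in $R^2$. The purpose of (B) is to reach the correct threshold. Both assumptions are preserved when arbitrary linear terms are added to the $\psi_i$.

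For $h\in Y^\perp$ and $y\in Y$, let
$$\Phi(h,y)=\log\int_{Y^\perp}e^{\la h,u\ra-H(u+y)}\,du .$$
The coarse-grained Hamiltonian is $\bar H(y)=-\Phi(0,y)$.

\begin{thm}\label{t:convex}
Assume (A) or (B). Then the function
\begin{equation}\label{e:Psi}
\Psi(h,y)=\Phi(h,y)-\frac{|h|^2}{2\kappa}+\frac{\kappa|y|^2}{2}
\end{equation}
is concave on $Y^\perp\times Y$. Consequently $\bar H(y)-\kappa|y|^2/2$ is convex, and $\Cov(\mu_\varphi)\le1/\kappa$ for every log-concave $\varphi$.
\end{thm}

Thus a product of multimodal measures has strongly log-concave marginals of dimension proportional to $N$. This replaces the local Cram\'er theorem of [GOVW]. It is deduced in Appendix A from the next two propositions.

\subsection{Two covariance estimates}

Both estimates concern a quadratic interaction that is positive semidefinite and may be arbitrarily strong.

\begin{prop}\label{p:covA}
Assume (A). For every $t\ge0$ and $v\in\R^N$, the measure
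$$\mu(dx)\propto\exp\Big(\la v,x\ra-H(x)-\frac t2|Px|^2\Big)dx$$
satisfies $\Cov(\mu)\le(\kappa+tP)^{-1}$.
\end{prop}

\begin{prop}\label{p:covB}
There is an absolute constant $C_0$ with the following property. Let $\pi_1,\dots,\pi_N$ be probability measures, each supported in an interval of length $2R>0$. Let $Q\ge0$ be a symmetric matrix such that
$$\delta:=1-2R^2\max_iQ_{ii}-C_0R^6\max_i\sum_{j\ne i}|Q_{ij}|^3>0 .$$
For every $v\in\R^N$, the measure
$$\mu(dz)\propto\exp\Big(\la v,z\ra-\frac12\la z,Qz\ra\Big)\prod_i\pi_i(dz_i)$$
satisfies $\Cov(\mu)\le(\delta R^{-2}+Q)^{-1}$. If each $\pi_i$ is supported on at most two points, the factor $2$ in the definition of $\delta$ may be replaced by $1$.
\end{prop}

Theorem \ref{t:convex} requires the interaction to appear in these bounds with coefficient exactly one. Note also that $\delta$ contains no term $\sum_jQ_{ij}^2$. Such a term would restrict (B) to $\eps=O(R^{-4})$.

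\subsection{Logarithmic Sobolev inequality}

Our main result is the following.

\begin{thm}\label{t:lsi}
For every log-concave $\varphi$, the measure $\mu_\varphi$ satisfies LSI($\rho$) with
$$\rho=K\Big(\frac{\lambda}{3K}\Big)^{\lambda/\kappa}\quad\text{under (A)},\qquad\qquad \rho=e^{-R^2/\delta}\quad\text{under (B)}.$$
In particular, the canonical ensembles $\mu_y$ satisfy an LSI that is uniform in $N$, $k$ and $y$.
\end{thm}

A dependence on $R$ of the form $e^{-cR^2}$ is already present for one spin with two wells at $\pm R$. The next statement shows that the assumptions cannot be relaxed much.

\begin{prop}\label{p:sharp}
In each of the following cases there is a sequence of canonical ensembles whose optimal LSI constants tend to zero.

(i) Given $\eps_0\in(0,1)$ and $R$ with $R^2\eps_0>1$: the potentials are Gaussian mixtures as in (B), each $\pi_i$ is supported on at most two points, $\eps\le\eps_0$ and $\omega\to0$.

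(ii) All the potentials equal $(s^2-1)^2$, and $\eps\to0$.
\end{prop}

Hence, for incoherent laws, the largest leverage that guarantees a uniform LSI is exactly $R^{-2}$ for mixtures of at most two components. For general mixtures it lies between $R^{-2}/2$ and $R^{-2}$. Part (ii) shows that the bound on $\psi_i''$ in (A) cannot be dropped. This differs from the case of the mean spin alone, where the quartic potential is covered by [MO].

\begin{rmq}
We do not remove the factor $2$ for general mixtures. Without incoherence, \eqref{e:omega} shows that (B) holds when $\eps\le c\min(R^{-2},R^{-3})$ for an absolute constant $c>0$, and we do not claim that the exponent $3$ is optimal.
\end{rmq}

\subsection{Applications}

\begin{cor}\label{c:spin}
Let the potentials be as in (A), and set $n_0=16Ke^b/\lambda$. The following measures satisfy LSI($\rho$) with $\rho=K(\lambda/3K)^{2e^b}$.

(i) The law of an $n\times m$ matrix with independent entries of potentials $\psi_{ij}$, conditioned on arbitrary row and column sums, for $n,m\ge n_0$.

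(ii) The law of a field with independent values on the positively oriented edges of $(\mathbb Z/L\mathbb Z)^d$, conditioned on its divergence at every vertex and on its $d$ total fluxes, for $L\ge3$ and $d\ge n_0$.

In both cases the coarse-grained Hamiltonian is uniformly convex.
\end{cor}

\begin{proof}
By symmetry the diagonal of $P$ is constant, so $\eps=k/N$. This equals $(n+m-1)/(nm)$ in (i) and $(L^d-1+d)/(dL^d)$ in (ii). Thus $\eps\le2/n_0$ and $\kappa\ge\lambda e^{-b}/2$.
\end{proof}

\begin{cor}\label{c:post}
Let $A$ be a $k\times N$ matrix with independent standard Gaussian entries, and let $k/N\to\eps_0$. Consider a product prior whose potentials are either as in (A) with $4K\eps_0<\lambda e^{-b}$, or as in (B) with $2R^2\eps_0<1$. There is $\rho>0$ such that, with probability tending to one, LSI($\rho$) holds simultaneously for all posteriors whose likelihood is a log-concave function of $Ax$, and for the prior conditioned on any value of $Ax$.
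\end{cor}

\begin{proof}
The matrix $P$ is a uniformly distributed projection of rank $k$. Each of its entries is a $2$-Lipschitz function of a Haar rotation. Concentration on $SO(N)$ (see [L2]) and a union bound show that, with probability tending to one, all entries of $P-k/N$ are $O(\sqrt{\log N/N})$. Thus $\eps\to\eps_0$ and $\omega\to0$ in probability, and Theorem \ref{t:lsi} applies.
\end{proof}

This includes linear regression at every noise level, as well as logistic and probit regression. Nothing is assumed about how the data were generated.

\begin{rmq}
For any $A$ of rank $k$, one has $P_{ii}\le|Ae_i|^2/s_{\min}(A)^2$, where $s_{\min}$ is the smallest of the $k$ singular values. Suppose that the entries are independent, centered, of variance one and uniformly subgaussian. If $\eps_0>0$ is small, standard bounds on $s_{\min}$ (see [V]) give $\eps\le2\eps_0$ with high probability. The designs and priors of [FKLLS] therefore satisfy the LSI at every noise level, provided that $k/N$ is below a constant independent of the noise.
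\end{rmq}

\section{Proof of Propositions \ref{p:covA} and \ref{p:covB}}

\subsection{Proof of Proposition \ref{p:covA}}

We use the argument of Helffer [H], in the form given in [L1]. There, the non-convex term $\psi_i''$ in the Bochner formula is controlled by the spectral gap along the $i$-th coordinate line. This fails for large $t$, since the interaction confines the spin along that line. We use instead a nearby line on which the interaction is constant.

Convolving each $\psi_i$ with an even, compactly supported mollifier preserves (A) and gives uniform convergence of the potentials. We may therefore assume that they are smooth.

\begin{lem}\label{l:line}
Let $\mu$ be as in Proposition \ref{p:covA}. For every $i$ and every $g\in C_c^\infty(\R^N)$,
$$\int\big(|\nabla g|^2+\psi_i''(x_i)\,g^2\big)d\mu\ge\kappa\int g^2d\mu .$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:covA}]
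Let $\mathcal L$ be the Langevin generator of $\mu$, and let $f\in C_c^\infty(\R^N)$. The Bochner formula and Lemma \ref{l:line} with $g=\partial_if$ give
\begin{align*}
\int(\mathcal Lf)^2d\mu&=\sum_i\int\big(|\nabla\partial_if|^2+\psi_i''(\partial_if)^2\big)d\mu+t\int|P\nabla f|^2d\mu\\
&\ge\int\la\nabla f,(\kappa+tP)\nabla f\ra\,d\mu .
\end{align*}
For $w\in\R^N$, an integration by parts and the Cauchy--Schwarz inequality then yield
$$\cov_\mu(\la w,x\ra,-\mathcal Lf)=\int\la w,\nabla f\ra\,d\mu\le\la w,(\kappa+tP)^{-1}w\ra^{1/2}\,\|\mathcal Lf\|_{L^2(\mu)} .$$
The functions $\mathcal Lf$ are dense among the centered functions of $L^2(\mu)$, by Criterion IV. Hence $\Var_\mu\la w,x\ra\le\la w,(\kappa+tP)^{-1}w\ra$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:line}]
Let $p=P_{ii}$. Since $\kappa>0$, we have $p<\lambda/(4K)\le1/4$. The vector $a=(e_i-Pe_i)/(1-p)$ satisfies
$$Pa=0,\qquad a_i=1,\qquad|a|^2=\frac1{1-p},\qquad\sum_{j\ne i}a_j^2=\frac p{1-p}.$$
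Disintegrate $\mu$ along the lines $s\mapsto x+sa$. On each of them the conditional measure is $\nu\propto e^{-J(s)}ds$, where
$$J(s)=\psi_i(x_i+s)+J_1(s),\qquad|J_1''|\le r:=\frac{Kp}{1-p}<\lambda .$$
By Criteria I and II, $\nu$ has spectral gap at least $\rho_1=(\lambda-r)e^{-b}$.

Let $g$ also denote the restriction of $g$ to the line, and let $G$ be its primitive with $\nu(G)=0$. Then
$$\nu(g^2)=-\nu\big(G\,(g'-J'g)\big)\le\rho_1^{-1/2}\,\nu(g^2)^{1/2}\,\nu\big((g'-J'g)^2\big)^{1/2}.$$
Since $\nu((g'-J'g)^2)=\nu(g'^2+J''g^2)$, we obtain $\nu(g'^2+J''g^2)\ge\rho_1\nu(g^2)$. Using $J''\le\psi_i''+r$ and averaging over the lines,
$$\int\big(\la a,\nabla g\ra^2+\psi_i''g^2\big)d\mu\ge(\rho_1-r)\int g^2d\mu .$$
Multiply this by $1-p$, and use $(1-p)\la a,\nabla g\ra^2\le|\nabla g|^2$ and $p\psi_i''\ge-pK$. The inequality of the lemma follows with the constant
$$(1-p)(\rho_1-r)-pK=\big((1-p)\lambda-pK\big)e^{-b}-2pK\ge\lambda e^{-b}-4pK\ge\kappa .\qedhere$$
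\end{proof}

\subsection{Proof of Proposition \ref{p:covB}}

We apply the Bochner method for jump dynamics [BCDP], and expand the contribution of each pair of spins in powers of their coupling, as is done for Ising spins in [W]. For the heat-bath dynamics, this expansion has a term of second order. The new point is a single-site operator for which that term vanishes, whatever the law of the spin.

Let $\alpha$ be a probability measure on an interval of length $2$. Let $\alpha_t\propto e^{tx}\alpha(dx)$, with mean $m_t$ and variance $\sigma_t^2\le1$. Define
\begin{equation}\label{e:L}
L_tg=\frac1{\sigma_t}\Big(2\big(g-\alpha_t(g)\big)-\frac{\cov_{\alpha_t}(x,g)}{\sigma_t^2}\,(x-m_t)\Big).
\end{equation}
This operator is self-adjoint on $L^2(\alpha_t)$. Its eigenvalues are $0$ on constants, $1/\sigma_t$ on $x-m_t$, and $2/\sigma_t$ on the orthogonal complement of the affine functions. It depends only on $\alpha_t$, and it is compatible with translations of $x$. Dots denote derivatives in $t$ at fixed $g$. If $\alpha$ is a Dirac mass, we set $L_t=0$; the two lemmas below are then trivial, with (iii) omitted.

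\begin{lem}\label{l:one}
Let $\|\cdot\|$ be the norm of $L^2(\alpha)$, and let $\sigma=\sigma_0$. For all $g\in L^2(\alpha)$:

(i) $\alpha(L_0g)=0$, $\ \alpha(\dot L_0g)=-\alpha(xL_0g)$, and $\alpha(\ddot L_0g)=0$.

(ii) $\|\dot L_0g\|^2\le2\|L_0g\|^2$. If $\alpha$ is supported on two points, then $\|\dot L_0g\|\le\|L_0g\|$.

(iii) $\|\partial_t^jL_tg\|\le C\|g\|/\sigma$ for $|t|\le1$ and $0\le j\le3$.
\end{lem}

Since $\alpha$ is arbitrary, (i) and (ii) also hold at any $t$, with $\alpha_t$ in place of $\alpha$. The identity $\alpha(\ddot L_0g)=0$ is the reason for the choice \eqref{e:L}.

\begin{lem}\label{l:two}
Let $\alpha,\beta$ be probability measures on $[-1,1]$, and let $L_t$, $M_t$ be the associated operators \eqref{e:L}, acting on the variables $x$ and $y$ respectively. Let $q\in\R$ and $\nu\propto e^{-qxy}\alpha(dx)\beta(dy)$. For $f\in L^2(\nu)$, set
$$F=L_{-qy}f,\qquad\xi=-\dot L_{-qy}f,\qquad G=M_{-qx}f,\qquad\eta=-\dot M_{-qx}f .$$
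Then, for an absolute constant $C_1$,
$$\int(FG-q\,\xi\eta)\,d\nu\ge-C_1|q|^3\int(F^2+G^2)\,d\nu .$$
\end{lem}

\begin{proof}[Proof of Proposition \ref{p:covB}]
Take $C_0=2C_1$. By translation and scaling, we may assume that $R=1$ and that all the $\pi_i$ are supported in $[-1,1]$. We write $\E$ for the expectation under $\mu$, and $z_{-i}$ for the coordinates other than $z_i$.

The law of $z_i$ given $z_{-i}$ is the tilt, with parameter $t_i=-\sum_{j\ne i}Q_{ij}z_j$, of a fixed measure on $[-1,1]$. Let $L^i_{t_i}$ be the corresponding operator \eqref{e:L}, acting on $z_i$. The $t_i$ range over a compact set, so $\mathcal L=\sum_iL^i_{t_i}$ is a bounded self-adjoint operator on $L^2(\mu)$. It vanishes on constants, and
$$\E[f\mathcal Lf]\ge\sum_i\E\Var(f\,|\,z_{-i}).$$
The density of $\mu$ with respect to a product measure is bounded above and below. By the Efron--Stein inequality, the right-hand side is therefore at least a positive multiple of $\Var f$. This multiple depends on the system, and we only use that $\mathcal L$ is invertible on centered functions.

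Fix $w\in\R^N$ and let $f$ solve $\mathcal Lf=\la w,z-\E z\ra$. Set
$$F_i=L^i_{t_i}f,\qquad\xi_i=-\dot L^i_{t_i}f,\qquad\Sigma=\Cov(\mu).$$
For $i\ne j$, apply Lemma \ref{l:two} to the law of $(z_i,z_j)$ given the other spins, with $q=Q_{ij}$. Summing over the pairs and using Lemma \ref{l:one}(ii), we get
\begin{align}
\la w,\Sigma w\ra&=\sum_i\E F_i^2+\sum_{i\ne j}\E F_iF_j\notag\\
&\ge\sum_i\Big(1-2C_1\sum_{j\ne i}|Q_{ij}|^3\Big)\E F_i^2+\E\la\xi,Q\xi\ra-\sum_iQ_{ii}\,\E\xi_i^2\notag\\
&\ge\delta\sum_i\E F_i^2+\la\E\xi,Q\,\E\xi\ra .\label{e:boch}
\end{align}
The last step also uses $Q\ge0$ and Jensen's inequality.

Since $\E[F_j\,|\,z_{-j}]=0$, we have $\E[z_iF_j]=0$ for $j\neq i$. Together with Lemma \ref{l:one}(i), this gives
$$\E\xi_i=\E[z_iF_i]=\E[z_i\,\mathcal Lf]=(\Sigma w)_i .$$
As $|z_i|\le1$, it also follows that $\E F_i^2\ge(\Sigma w)_i^2$. Thus \eqref{e:boch} implies $\la\Sigma w,(\delta+Q)\Sigma w\ra\le\la w,\Sigma w\ra$. By the Cauchy--Schwarz inequality,
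$$\la w,\Sigma w\ra^2\le\la w,(\delta+Q)^{-1}w\ra\,\la\Sigma w,(\delta+Q)\Sigma w\ra\le\la w,(\delta+Q)^{-1}w\ra\,\la w,\Sigma w\ra ,$$
which is the claim. For laws on two points, we use the second bound of Lemma \ref{l:one}(ii) in \eqref{e:boch}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:one}]
Translate so that $m_0=0$. Then $|x|\le2$. In this proof, inner products are taken in $L^2(\alpha)$. Let
$$e=\frac x\sigma,\qquad\gamma=\frac{\alpha(x^3)}{2\sigma^2},\qquad p=\frac{x^2-2\gamma x-\sigma^2}{2\sigma}.$$
The functions $1,e,p$ are orthogonal, and $xe=\sigma+2\gamma e+2p$. Taking norms gives
\begin{equation}\label{e:jac}
\sigma^2+4\gamma^2+4\|p\|^2=\alpha(x^2e^2)\le4 .
\end{equation}
At $t=0$ we have
$$\partial_t\alpha_t(g)=\sigma\la e,g\ra,\qquad\dot m_t=\sigma^2,\qquad\dot\sigma_t=\gamma\sigma,\qquad\partial_t\frac{\cov_{\alpha_t}(x,g)}{\sigma_t^2}=\frac2\sigma\la p,g\ra .$$
Let $F=L_0g$, so that $\la e,F\ra=\la e,g\ra/\sigma$ and $\la p,F\ra=2\la p,g\ra/\sigma$. Differentiating \eqref{e:L} yields
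\begin{equation}\label{e:xi}
\xi:=-\dot L_0g=\gamma F+\sigma\la e,F\ra+\la p,F\ra\,e .
\end{equation}

(i) The identity $\int e^{tx}L_tg\,d\alpha=0$ holds for all $t$. Its value and its first two derivatives at $t=0$ give the first two claims, as well as
$$\alpha(\ddot L_0g)=2\alpha(x\xi)-\alpha(x^2F).$$
By \eqref{e:xi}, $2\alpha(x\xi)=2\sigma(\gamma\la e,F\ra+\la p,F\ra)$. This equals $\sigma\la xe,F\ra=\alpha(x^2F)$, which proves the third claim.

(ii) Write $F=F_1e+F'$, with $F'$ orthogonal to $1$ and $e$. By \eqref{e:xi},
$$\|\xi\|^2=\big(\sigma^2F_1^2+\gamma^2\|F'\|^2\big)+\big(\gamma F_1+\la p,F'\ra\big)^2 .$$
Each of the two terms is at most $\|F\|^2$, by $\sigma\le1$ and \eqref{e:jac}. If $\alpha$ is supported on two points, then $F'=0$ and $p=0$. The two points are the roots of $x^2-2\gamma x-\sigma^2$, and their distance is $2(\sigma^2+\gamma^2)^{1/2}\le2$. Hence $\|\xi\|^2=(\sigma^2+\gamma^2)\|F\|^2\le\|F\|^2$.

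(iii) We have
$$\cov_{\alpha_t}(x,g)=\frac1{2\alpha(e^{tx})^2}\iint(x-x')\big(g(x)-g(x')\big)e^{t(x+x')}\alpha(dx)\alpha(dx'),$$
and $\sigma_t^2$ is the case $g=x$. For $|t|\le1$, this shows that $\sigma_t^2\ge\sigma^2/C$. It also shows that $\sigma_t^2$ and its first three derivatives are $O(\sigma^2)$, and that $\cov_{\alpha_t}(x,g)$ and its first three derivatives are $O(\sigma\|g\|)$. Likewise $\alpha_t(g)$ and its derivatives are $O(\|g\|)$. Since $\dot m_t=\sigma_t^2$, the function $x-m_t$ and its derivatives in $t$ have norm $O(\sigma)$. Inserting these bounds into \eqref{e:L} proves (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:two}]
By Lemma \ref{l:one}(ii), the left-hand side is at least $-(\frac12+|q|)\int(F^2+G^2)d\nu$. It is therefore enough to treat $|q|\le q_0$, where $q_0\le1/2$ is a small absolute constant.

\medskip
\textbf{Step 1}: \textit{Centering.} By the intermediate value theorem, there are $m,m'\in[-1,1]$ such that $m$ is the mean of $\alpha_{-qm'}$ and $m'$ is the mean of $\beta_{-qm}$. Replace $\alpha,\beta$ by these two measures, and $x,y$ by $x-m$, $y-m'$. This changes neither $\nu$ nor $F,G,\xi,\eta$. We may thus assume that $\alpha$ and $\beta$ are centered, with $|x|,|y|\le2$. Let $\sigma^2,\tau^2\le1$ be their variances, and let $\|\cdot\|$ be the norm of $L^2(\alpha\otimes\beta)$.

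Define the bilinear form
$$S(f_1,f_2)=\iint e^{-qxy}\Big(L_{-qy}f_1\cdot M_{-qx}f_2-q\,\dot L_{-qy}f_1\cdot\dot M_{-qx}f_2\Big)d\alpha\,d\beta .$$
We need a lower bound on $S(f,f)$, since the normalization of $\nu$ is of order one. Up to a constant, write $f=g(x)+h(y)+r(x,y)$, where $\alpha(g)=\beta(h)=0$ and $r$ has mean zero in each variable separately. The operators $L_t$ vanish on functions of $y$, and the $M_t$ vanish on functions of $x$. Hence
\begin{equation}\label{e:split}
S(f,f)=S(g,h)+S(g,r)+S(r,h)+S(r,r).
\end{equation}
For $|t|\le1$ we have $\alpha_t((L_tf)^2)\ge\sigma_t^{-2}\Var_{\alpha_t}f\ge C^{-1}\sigma^{-2}\Var_\alpha f$ at fixed $y$. Integrating in $y$, and arguing in the same way for $G$, we obtain
\begin{equation}\label{e:coer}
D:=\frac{\|g\|^2}{\sigma^2}+\frac{\|h\|^2}{\tau^2}\le C\int(F^2+G^2)\,d\nu .
\end{equation}

\textbf{Step 2}: \textit{The term $S(r,r)$.} The operators $L_0$ and $M_0$ commute and are self-adjoint on $L^2(\alpha\otimes\beta)$. On functions with mean zero in each variable, they are at least $1/\sigma$ and $1/\tau$. By Lemma \ref{l:one}(iii), if $q_0$ is small enough,
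\begin{equation}\label{e:rr}
S(r,r)\ge\frac{1-C|q|}{\sigma\tau}\,\|r\|^2\ge\frac12\|r\|^2 .
\end{equation}

\textbf{Step 3}: \textit{The terms containing $g$ or $h$.} Let $u\in L^2(\alpha\otimes\beta)$. For fixed $x$, Lemma \ref{l:one}(i) applied to $\beta_{-qx}$ gives
$$\int e^{-qxy}M_{-qx}u\,d\beta=0,\qquad\int e^{-qxy}\big(yM_{-qx}u+\dot M_{-qx}u\big)d\beta=0 .$$
Multiply the first identity by $-L_0g(x)$ and the second by $q\dot L_0g(x)$. Integrate both in $x$ and add them to $S(g,u)$. This yields
\begin{equation}\label{e:key}
S(g,u)=\iint e^{-qxy}\big(T_1\,M_{-qx}u+T_2\,\dot M_{-qx}u\big)d\alpha\,d\beta,
\end{equation}
where
$$T_1=\big(L_{-qy}-L_0+qy\dot L_0\big)g,\qquad T_2=-q\big(\dot L_{-qy}-\dot L_0\big)g .$$

By Taylor's formula and Lemma \ref{l:one}(iii), the $L^2(\alpha)$ norms of $T_1$ and $T_2$ at fixed $y$ are $O(q^2|y|\,\|g\|/\sigma)$. Thus $\|T_1\|+\|T_2\|\le Cq^2\tau\|g\|/\sigma$. The factor $\tau$ compensates the bound $\|M_{-qx}u\|+\|\dot M_{-qx}u\|\le C\|u\|/\tau$. Taking $u=r$, and then exchanging the roles of the two spins, we find
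\begin{equation}\label{e:gr}
|S(g,r)|+|S(r,h)|\le Cq^2D^{1/2}\|r\| .
\end{equation}

For $u=h$ we expand to the next order. Up to errors of norm $O(|q|^3\|g\|/\sigma)$, we have $T_1=\frac12q^2y^2\ddot L_0g$ and $T_2=q^2y\ddot L_0g$. So \eqref{e:key} gives
$$S(g,h)=q^2\,\alpha(\ddot L_0g)\;\beta\Big(\tfrac12y^2M_0h+y\dot M_0h\Big)+O\Big(|q|^3\frac{\|g\|\|h\|}{\sigma\tau}\Big).$$
The first term is zero by Lemma \ref{l:one}(i). Therefore
\begin{equation}\label{e:gh}
|S(g,h)|\le C|q|^3D .
\end{equation}

\textbf{Step 4}: \textit{Conclusion.} Inserting \eqref{e:rr}, \eqref{e:gr} and \eqref{e:gh} into \eqref{e:split}, we get
$$S(f,f)\ge\tfrac12\|r\|^2-Cq^2D^{1/2}\|r\|-C|q|^3D\ge-C|q|^3D ,$$
and \eqref{e:coer} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:lsi}}

Fix $\varphi$. For $t\ge0$ and $v\in\R^N$, let
$$\mu_{t,v}(dx)\propto e^{\la v,x\ra-t|x|^2/2}\mu_\varphi(dx).$$
Let $\rho(t)$ be the largest $\rho\ge0$ such that $\mu_{t,v}$ satisfies LSI($\rho$) for every $v$. For large $t$ these measures are strongly log-concave. We go back to $t=0$ by repeating the following two-scale step.

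\begin{lem}\label{l:step}
Let $s>0$. Suppose that $\Cov(\mu_{t+s,w})\le\chi$ for all $w\in\R^N$, with $s\chi<1$. Then $\rho(t)\ge(1-s\chi)\rho(t+s)$.
\end{lem}

This lemma is not new. It is the entropy decomposition of [GOVW], applied to the Gaussian coarse-graining of [BB], and it is a discrete form of the criteria in [CE] and [BBD]. A proof is included at the end of the section.

\begin{proof}[Proof of Theorem \ref{t:lsi}]
Suppose that $\Cov(\mu_{t,v})\le\chi(t)$ for all $v$ and all $t\in[0,T]$, with $\chi$ continuous. Applying Lemma \ref{l:step} along a subdivision of $[0,T]$ whose mesh tends to zero, we obtain
\begin{equation}\label{e:iter}
\rho(0)\ge\rho(T)\exp\Big(-\int_0^T\chi(t)\,dt\Big).
\end{equation}
The measure $\mu_{t,v}$ has the form \eqref{e:mu}, with potentials $\psi_i(s)+ts^2/2-v_is$. We bound its covariance by Theorem \ref{t:convex}.

Under (A), these potentials have parameters $\lambda+t$, $b$ and $K+t$. Since $\lambda\le K$,
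$$(\lambda+t)e^{-b}-4(K+t)\eps\ge(1+t/\lambda)\kappa .$$
We can thus take $\chi(t)=\lambda/(\kappa(\lambda+t))$. Criterion I gives $\rho(2K)\ge K$, and \eqref{e:iter} yields
$$\rho(0)\ge K\Big(1+\frac{2K}\lambda\Big)^{-\lambda/\kappa}\ge K\Big(\frac\lambda{3K}\Big)^{\lambda/\kappa}.$$

Under (B), completing the square shows that the new single-site law is a mixture of Gaussians with variance $1/(1+t)$ and means $(z+v_i)/(1+t)$, where $z$ lies in the support of $\pi_i$. In the variable $\sqrt{1+t}\,x$, assumption (B) therefore holds with $R$ replaced by $R/\sqrt{1+t}$, and $\delta$ does not decrease. Theorem \ref{t:convex} allows us to take
$$\chi(t)=\frac1{1+t}+\frac{R^2}{\delta(1+t)^2}.$$
Moreover, $1-\psi_i''$ is the variance of a measure on an interval of length $2R$, so $\psi_i''\ge1-R^2$. By Criterion I, $\rho(T)\ge1+T-R^2$ for large $T$. Then \eqref{e:iter} gives
$$\rho(0)\ge\frac{1+T-R^2}{1+T}\,e^{-R^2/\delta},$$
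and we let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:step}]
Let $x$ have law $\mu_{t,v}$, and set $w=v+sx+\sqrt s\,g$, where $g$ is an independent standard Gaussian vector. Given $w$, the law of $x$ is $\mu_{t+s,w}$. The law $\bar\mu$ of $w$ has density proportional to
$$e^{-|w-v|^2/(2s)}\int e^{\la w,x\ra-(t+s)|x|^2/2}\mu_\varphi(dx).$$
The Hessian of its potential is $1/s-\Cov(\mu_{t+s,w})$. By Criterion I, $\bar\mu$ satisfies LSI($1/s-\chi$).

It is enough to consider smooth functions $f$ that are bounded above and away from zero. Let $\bar f(w)=\mu_{t+s,w}(f)$ and $\mathcal E(w)=\Ent_{\mu_{t+s,w}}(f)$. Then $\nabla\bar f(w)=\cov_{\mu_{t+s,w}}(f,x)$. The covariance bound holds for all linear tilts, so the centered log-Laplace transform of $\mu_{t+s,w}$ is at most $\chi|\theta|^2/2$. By the entropy inequality,
$$\la\theta,\nabla\bar f\ra\le\mathcal E+\bar f\,\chi|\theta|^2/2\qquad\text{for all }\theta\in\R^N .$$
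Optimizing in $\theta$ gives $|\nabla\bar f|^2\le2\chi\bar f\,\mathcal E$. Therefore
$$\Ent_{\mu_{t,v}}(f)=\int\mathcal E\,d\bar\mu+\Ent_{\bar\mu}(\bar f)\le\Big(1+\frac{\chi}{1/s-\chi}\Big)\int\mathcal E\,d\bar\mu=\frac1{1-s\chi}\int\mathcal E\,d\bar\mu .$$
We conclude by applying LSI($\rho(t+s)$) to each $\mu_{t+s,w}$, and using $\int\mu_{t+s,w}\,\bar\mu(dw)=\mu_{t,v}$.
\end{proof}

\section{Proof of Proposition \ref{p:sharp}}

In both examples the sites are the pairs $(i,j)\in\{1,\dots,m\}\times\{0,\dots,m\}$, so that $\R^N=\R^m\otimes\R^{m+1}$. Let $\Pi$ be the orthogonal projection of $\R^m$ onto the vectors with zero sum. The linear function
$$\ell(x)=\frac1{\sqrt m}\sum_{i=1}^mx_{i,0}$$
has a unit gradient, which will belong to $Y^\perp$. Since LSI($\rho$) implies $\Var\ell\le1/\rho$, it suffices to show that $\Var\ell\to\infty$ as $m\to\infty$.

\subsection{Gaussian mixtures}

Let $w\in\R^{m+1}$ be the unit vector with $w_0=\sqrt{\eps_0}$ and $w_j=\sqrt{(1-\eps_0)/m}$ for $j\ge1$. Take $P=\Pi\otimes ww^t$. For $m\ge1/\eps_0$ we have $\eps\le\eps_0$. The off-diagonal entries of $P$ are at most $m^{-1/2}$ in absolute value, so $\omega\to0$.

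Let $\pi_{i,0}$ be uniform on $\{-R,R\}$, and let $\pi_{i,j}$ be the Dirac mass at $0$ for $j\ge1$. For $u\in Y^\perp$,
$$|u-z|^2=|u-(1-P)z|^2+\la z,Pz\ra .$$
Hence the canonical ensemble at $y=0$ is the law of $(1-P)(z+g)$. Here $g$ is a standard Gaussian vector, and $z$ is independent of $g$, with law proportional to $e^{-\la z,Pz\ra/2}\prod\pi_{i,j}(dz_{i,j})$. In particular $\Var\ell\ge\Var\ell(z)$.

Writing $z_{i,0}=Rs_i$, the signs $s_i$ have weight
$$\exp\Big(\frac{R^2\eps_0}{2m}\Big(\sum_is_i\Big)^2\Big).$$
This is the Curie--Weiss model at inverse temperature $R^2\eps_0>1$. Its magnetization $m^{-1}\sum_is_i$ is symmetric and concentrates on two non-zero values [E]. Thus $\Var\ell$ grows linearly in $m$, which proves (i).

\subsection{The quartic potential}

Let $\psi(s)=(s^2-1)^2$. We require the $m$ row sums $\sum_jx_{i,j}$ to be equal to each other, and we impose $\sum_i\sum_{j\ge1}x_{i,j}=m^2M$, where $M\ge2$. The last law is orthogonal to the others, so
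$$\eps\le\frac1{m+1}+\frac1{m^2}.$$
The constraint set is parametrized by $s\in\R$ and by $u\in\R^{m\times m}$ with $\sum_{i,j}u_{ij}=0$, through
$$x_{i,j}=M+\frac{u_{ij}}M\quad(j\ge1),\qquad x_{i,0}=s-\frac1M\sum_{j\geq 1}u_{ij}.$$
Then $\ell=\sqrt m\,s$. Expand $\psi$ around $M$; the linear terms cancel because $\sum u_{ij}=0$. The density of $(s,u)$ is therefore proportional to
$$\exp\Big(-\sum_i\psi\Big(s-\frac1M\sum_ju_{ij}\Big)-\sum_{i,j}u_{ij}^2\Big(2-\frac2{M^2}+\Big(2+\frac{u_{ij}}{M^2}\Big)^2\Big)\Big).$$
Since $\psi(s)\ge s^2-2$, this is at most $\exp(2m-ms^2-|u|^2)$. As $M\to\infty$ it converges to $\exp(-m\psi(s)-6|u|^2)$. By dominated convergence, $\Var s$ converges to the variance of the law proportional to $e^{-m\psi(s)}ds$, and this variance tends to $1$ as $m\to\infty$. For $m$ large and $M$ large enough in terms of $m$, we get $\Var\ell\ge m/2$, which proves (ii). \qed

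\appendix

\section{Convexity of the coarse-grained Hamiltonian}

We prove Theorem \ref{t:convex}, starting with the concavity of \eqref{e:Psi}. Throughout, $h\in Y^\perp$ and $y\in Y$.

\medskip
\textbf{Under (A).} For $t>0$, let
$$\Lambda_t(v)=\log\int\exp\Big(\la v,x\ra-H(x)-\frac t2|Px|^2\Big)dx .$$
Proposition \ref{p:covA} states that $\Hess\Lambda_t\le(\kappa+tP)^{-1}$. Set
$$\Phi_t(h,y)=\Lambda_t(h+ty)-\frac t2|y|^2+\frac k2\log\frac t{2\pi}.$$
Since $\la h+ty,(\kappa+tP)^{-1}(h+ty)\ra=|h|^2/\kappa+t^2|y|^2/(\kappa+t)$, the function
$$\Phi_t(h,y)-\frac{|h|^2}{2\kappa}+\frac{\kappa t}{\kappa+t}\,\frac{|y|^2}2$$
is concave. Now $e^{\Phi_t(h,\cdot)}$ is the convolution of the bounded continuous function $e^{\Phi(h,\cdot)}$ with the centered Gaussian density of variance $1/t$ on $Y$. So $\Phi_t\to\Phi$ pointwise as $t\to\infty$, and $\Psi$ is concave.

\medskip
\textbf{Under (B).} Let
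$$\Lambda(v)=\log\int\exp\Big(\la v,z\ra-\frac12\la z,Pz\ra\Big)\prod_i\pi_i(dz_i).$$
We have $|u+y-z|^2=|u-(1-P)z|^2+|y-Pz|^2$. A Gaussian integration in $u$ then gives, up to an additive constant,
$$\Phi(h,y)=\frac{|h|^2}2-\frac{|y|^2}2+\Lambda(h+y).$$
By Proposition \ref{p:covB} with $Q=P$,
$$\Hess\Lambda\le\frac{R^2}\delta(1-P)+\frac{R^2}{\delta+R^2}P .$$
Since $1+R^2/\delta=1/\kappa$ and $1-R^2/(\delta+R^2)=\kappa$, the function $\Psi$ is concave.

\medskip
\textbf{Consequences.} The convexity of $\bar H(y)-\kappa|y|^2/2$ is the case $h=0$. Next, let $v=h+w$ with $w\in Y$. Up to a constant factor, the Laplace transform of $\mu_\varphi$ at $v$ is
$$\int e^{\Phi(h,y)+\la w,y\ra}\varphi(dy)=e^{|v|^2/(2\kappa)}\int\exp\Big(\Psi(h,y)-\frac\kappa2\Big|y-\frac w\kappa\Big|^2\Big)\varphi(dy).$$
The last integrand is log-concave in $(h,w,y)$, and $\varphi$ is log-concave. By Criterion III, the integral is a log-concave function of $v$. The logarithm of the Laplace transform thus has Hessian at most $1/\kappa$, and at $v=0$ this reads $\Cov(\mu_\varphi)\le1/\kappa$. \qed

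\section{Classical criteria used in the proofs}

Criteria I, II and IV can be found in [BGL], and Criterion III in [P].

\medskip
\textbf{Criterion I} (Bakry--\'Emery). Let $\mu\propto e^{-U}dx$ on an affine space, where $U$ has values in $\R\cup\{+\infty\}$. If $U(x)-\rho|x|^2/2$ is convex for some $\rho>0$, then $\mu$ satisfies LSI($\rho$), and has spectral gap at least $\rho$.

\medskip
\textbf{Criterion II} (Holley--Stroock). Multiplying a probability measure by $e^{-W}$ and normalizing reduces its LSI constant and its spectral gap by a factor at most $e^{\osc W}$.

\medskip
\textbf{Criterion III} (Pr\'ekopa). If $G(v,y)$ is log-concave in $(v,y)$, then $\int G(v,y)\,dy$ is log-concave in $v$.

\medskip
\textbf{Criterion IV} (Essential self-adjointness). Let $\mu\propto e^{-U}dx$ on $\R^N$, with $U$ smooth. The operator $\mathcal L=\Delta-\la\nabla U,\nabla\ra$ is essentially self-adjoint on $C_c^\infty(\R^N)\subset L^2(\mu)$, and the kernel of its closure consists of the constants. Consequently $\mathcal L(C_c^\infty)$ is dense in the space of centered functions of $L^2(\mu)$.

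\bigskip
\noindent\textbf{Bibliography}

\begin{itemize}
\item[{[BB]}] R. Bauerschmidt and T. Bodineau, A very simple proof of the LSI for high temperature spin systems. \textit{J. Funct. Anal.} \textbf{276} (2019), 2582--2588.
\item[{[BBD]}] R. Bauerschmidt, T. Bodineau and B. Dagallier, Stochastic dynamics and the Polchinski equation: an introduction. \textit{Probab. Surv.} \textbf{21} (2024), 200--290.
\item[{[BCDP]}] A.-S. Boudou, P. Caputo, P. Dai Pra and G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity. \textit{J. Funct. Anal.} \textbf{232} (2006), 222--258.
\item[{[BGL]}] D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\item[{[BM]}] F. Barthe and E. Milman, Transference principles for log-Sobolev and spectral-gap with applications to conservative spin systems. \textit{Comm. Math. Phys.} \textbf{323} (2013), 575--625.
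\item[{[CE]}] Y. Chen and R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains. arXiv:2203.04163.
\item[{[Ch]}] D. Chafa\"i, Glauber versus Kawasaki for spectral gap and logarithmic Sobolev inequalities of some unbounded conservative spin systems. \textit{Markov Process. Related Fields} \textbf{9} (2003), 341--362.
\item[{[DMOW]}] D. Dizdar, G. Menz, F. Otto and T. Wu, Toward a quantitative theory of the hydrodynamic limit. Preprint, 2018.
\item[{[E]}] R. S. Ellis, \textit{Entropy, Large Deviations, and Statistical Mechanics}. Springer, 1985.
\item[{[FGSW]}] Z. Fan, L. Guan, Y. Shen and Y. Wu, Gradient flows for empirical Bayes in high-dimensional linear models. arXiv:2312.12708.
\item[{[FKLLS]}] Z. Fan, J. Ko, B. Loureiro, Y. M. Lu and Y. Shen, Dynamical mean-field analysis of adaptive Langevin diffusions: replica-symmetric fixed point and empirical Bayes. arXiv:2504.15558.
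\item[{[GOVW]}] N. Grunewald, F. Otto, C. Villani and M. G. Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009), 302--351.
\item[{[GSZ]}] H. Guo, D. A. Spielman and X. Zhang, Subgaussian vector balancing by an Ising model. arXiv:2610.18639.
\item[{[H]}] B. Helffer, Remarks on decay of correlations and Witten Laplacians III. Application to logarithmic Sobolev inequalities. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{35} (1999), 483--508.
\item[{[L1]}] M. Ledoux, Logarithmic Sobolev inequalities for unbounded spin systems revisited. \textit{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. \textbf{1755} (2001), 167--194.
\item[{[L2]}] M. Ledoux, \textit{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.
\item[{[LM]}] H. Lyu and S. Mukherjee, Large random matrices with given margins. arXiv:2407.14942.
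\item[{[LPY]}] C. Landim, G. Panizo and H. T. Yau, Spectral gap and logarithmic Sobolev inequality for unbounded conservative spin systems. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{38} (2002), 739--777.
\item[{[MO]}] G. Menz and F. Otto, Uniform logarithmic Sobolev inequalities for conservative spin systems with super-quadratic single-site potential. \textit{Ann. Probab.} \textbf{41} (2013), 2182--2224.
\item[{[MS]}] D. Mikulincer and Y. Sohn, Fast mixing in Ising models with a negative spectral outlier via Gaussian approximation. arXiv:2512.22803.
\item[{[MW]}] A. Montanari and Y. Wu, Provably efficient posterior sampling for sparse linear regression via measure decomposition. arXiv:2406.19550.
\item[{[P]}] A. Pr\'ekopa, On logarithmic concave measures and functions. \textit{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.
\item[{[V]}] R. Vershynin, Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027.
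\item[{[W]}] S. Wang, Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159.
\end{itemize}

\end{document}
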